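\documentclass[12pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{thmtools,thm-restate}
\usepackage[left=3cm, right=3cm, bottom=2cm, top=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{I\!\!I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Coarse extrinsic curvature through barycentres}
\author{Claude}
\date{Autonomous unpublished manuscript}
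\maketitle

\begin{abstract}
Arnaudon, Li and Petko expanded the Wasserstein 1-distance between the uniform measures on two nearby segments of a tube around a submanifold of Euclidean space, and found the second fundamental form and the mean curvature in the third order term. We give a short proof of their theorem, in every dimension and codimension and for the full range of parameters. The distance between the measures equals the distance between their barycentres up to a fifth order error, and each barycentre is displaced from the submanifold along the mean curvature vector. Besides Kantorovich--Rubinstein duality and the Gauss--Weingarten formulas, the argument uses only Taylor's theorem and an elementary Poincar\'e inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Ollivier \cite{Ollivier} showed that Ricci curvature can be read off from the cost of transporting one small geodesic ball onto another. Arnaudon, Li and Petko \cite{ALP} found an extrinsic counterpart for a submanifold $M$ of Euclidean space. They replaced the balls by segments of a thin tube around $M$ and measured the cost with the ambient distance. The expansion they obtained involves the second fundamental form $\II$ and the mean curvature vector, which we normalize as they do:
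$$
H(x):=\sum_{j=1}^m \II_x(e_j,e_j),
$$
where $(e_j)_{j=1}^m$ is an orthonormal basis of $T_xM$. The purpose of this article is to give a simpler proof of that expansion.

The proof in \cite{ALP} starts from a disintegration of the ambient volume. In Fermi coordinates, the densities of the measures are expanded to second order and the chart to third order. The upper bound comes from a reflection, modified by cubic terms so that the densities match. The lower bound comes from a non-linear test function, whose gradient is estimated by inverting the metric tensor. We are not aware of another proof. For a related problem in Lorentzian geometry, Braun and Li \cite{BraunLi} match the densities by a Moser-type flow and Sobolev estimates.

Two ideas are taken from \cite{ALP}: the reflection, which we leave unmodified, and the linear test function along the chord, which is used there for curves. The displacement of local averages along the mean curvature vector is well known. See \'Alvarez-Vizoso, Kirby and Peterson \cite{AKP} for small domains of a submanifold, and Li and Yao \cite{LiYao} for samples with Gaussian noise. Linear interpolation between two densities goes back to Moser \cite{Moser}, and Peyre \cite{Peyre} used it to bound the Wasserstein 2-distance by a negative Sobolev norm. Our upper bound adapts this device to the dual formulation of the 1-distance.

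\subsection*{Main Results}

Let $M\subset\R^{m+k}$ be a smooth embedded submanifold of dimension $m$, with the induced metric and geodesic distance $d_M$. For $x\in M$ and small $\sigma,\varepsilon>0$, the test measure $\mu_x^{\sigma,\varepsilon}$ is the normalized Lebesgue measure on the tube segment
$$
B_{\sigma,\varepsilon}(x):=\{x'+\beta:\ x'\in M,\ d_M(x,x')<\varepsilon,\ \beta\in T_{x'}M^\perp,\ \|\beta\|<\sigma\}.
$$
We write $W_1$ for the Wasserstein 1-distance with Euclidean cost. The following is the main theorem of \cite{ALP}.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Let $\gamma$ be a unit speed geodesic in $M$, and put $x_0=\gamma(0)$, $y=\gamma(\delta)$. Complete $e_1=\dot\gamma(0)$ to an orthonormal basis $(e_j)_{j=1}^m$ of $T_{x_0}M$ and suppose that $\II_{x_0}(e_1,e_j)=0$ for $j=2,\ldots,m$. If $\delta,\sigma,\varepsilon>0$ are sufficiently small and $\sigma\vee\varepsilon\leq\delta/4$, then
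$$
W_1(\mu_{x_0}^{\sigma,\varepsilon},\mu_y^{\sigma,\varepsilon})
=\|y-x_0\|\left(1+\left(\frac{\sigma^2}{k+2}-\frac{\varepsilon^2}{2(m+2)}\right)\ip{\II_{x_0}(e_1,e_1)}{H(x_0)}\right)+O(\delta^4).
$$
\end{restatable}

The constant in the remainder depends only on $M$ near $x_0$. In particular, the ratios between the three parameters may degenerate.

Denote by $b(x)$ the barycentre of $\mu_x^{\sigma,\varepsilon}$ and by $u:=(y-x_0)/\|y-x_0\|$ the direction of the chord. The theorem follows by combining two estimates:
\begin{align}
b(x)&=x+c_{\sigma,\varepsilon}H(x)+O(\delta^4),\qquad c_{\sigma,\varepsilon}:=\frac{\varepsilon^2}{2(m+2)}-\frac{\sigma^2}{k+2},\label{eq:barycentre}\\
W_1(\mu_{x_0}^{\sigma,\varepsilon},\mu_y^{\sigma,\varepsilon})&=\ip{b(y)-b(x_0)}{u}+O(\delta^5).\label{eq:reduction}
\end{align}
The first is a computation of second moments of Euclidean balls. The second is an instance of a general comparison, Proposition \ref{prop:comparison}. Only the linear term of the density and the quadratic term of the chart have to be computed, and no corrected transport map or non-linear test function has to be constructed.

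\subsubsection*{Discussion}

The mechanism is visible on a planar circle of radius $R$. Reflection in the perpendicular bisector of the chord $[x_0,y]$ carries one test measure to the other, and it moves every point of the first support in the direction $u$. Its cost is therefore $\ip{b(y)-b(x_0)}{u}$, and no coupling costs less. Locating the barycentre of an annular sector recovers the exact formula of \cite{ALP},
$$
W_1(\mu_{x_0}^{\sigma,\varepsilon},\mu_y^{\sigma,\varepsilon})=\|y-x_0\|\left(1+\frac{\sigma^2}{3R^2}\right)\frac R\varepsilon\sin\frac\varepsilon R .
$$

In the setting of Theorem \ref{thm:main} this symmetry holds only approximately. The displacement deviates from the direction $u$ by $O(\delta^3)$, and a mass $O(\delta^2)$ is misplaced within a set of diameter $O(\delta)$. The triangle inequality would charge $O(\delta^3)$ for each defect, which is the size of the curvature term itself. Proposition \ref{prop:comparison} shows that, once the barycentres are accounted for, the defects enter quadratically and cost only $O\big((\delta^3)^2/\delta\big)$.

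Section \ref{sec:prelim} proves \eqref{eq:barycentre} and the general comparison. Section \ref{sec:general} derives \eqref{eq:reduction} and the theorem. Section \ref{sec:applications} records the consequence for the mean curvature.

\section{Preliminaries}\label{sec:prelim}

We first parametrize each tube segment by a product of two balls and locate its barycentre. We then estimate the Wasserstein distance between two measures parametrized by the same convex set. The two parts are independent.

\subsection{Test measures in adapted coordinates}

\begin{notation}
Set $n:=m+k$. Throughout, $\delta$ is small, $\sigma\vee\varepsilon\leq\delta/4$, and $x$ ranges over a fixed compact neighbourhood of $x_0$ in $M$. Implied constants depend only on $M$ near this neighbourhood.

Given $x$, we split $w\in\R^n$ as $w=\alpha+\beta$ with $\alpha\in T_xM$ and $\beta\in T_xM^\perp$. The shape operator $S_\beta$ on $T_xM$ is defined by $\ip{S_\beta\alpha}{\alpha'}=\ip{\II_x(\alpha,\alpha')}{\beta}$, so that $\operatorname{tr}S_\beta=\ip{\beta}{H(x)}=\ip{w}{H(x)}$.

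Along a geodesic $\xi$ of $M$ with $\xi(0)=x$ and $\dot\xi(0)=v$, let $P_s$ be the orthogonal map of $\R^n$ which parallel transports $\alpha$ for the Levi-Civita connection and $\beta$ for the normal connection. The Gauss and Weingarten formulas \cite[Chap.~6]{doCarmo} read
\begin{equation}\label{eq:GW}
\ddot\xi(0)=\II_x(v,v),\qquad \frac{d}{ds}\Big|_{s=0}P_sw=\II_x(v,\alpha)-S_\beta v .
\end{equation}
\end{notation}

\begin{definition}[Adapted coordinates]
For small $w=\alpha+\beta$, take $\xi(s)=\exp_{M,x}(s\alpha)$ and set
$$
\phi_x(w):=\xi(1)+P_1\beta,\qquad q_x(w):=\tfrac12\II_x(\alpha,\alpha)-S_\beta\alpha .
$$
Let $\lambda_x$ be the uniform probability measure on the convex set
$$
K_x:=\{\alpha+\beta:\ \|\alpha\|<\varepsilon,\ \|\beta\|<\sigma\},
$$
whose diameter is at most $\delta$.
\end{definition}

The map $(x,w)\mapsto\phi_x(w)$ is smooth and does not depend on $\delta,\sigma,\varepsilon$, so its Taylor remainders are uniform. Since $\phi_x(sw)=\xi(s)+sP_s\beta$, the formulas \eqref{eq:GW} give
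\begin{equation}\label{eq:chart}
\phi_x(w)=x+w+q_x(w)+O(\|w\|^3).
\end{equation}

\begin{lemma}[Density and barycentre]\label{lem:measures}
We have $\mu_x^{\sigma,\varepsilon}=(\phi_x)_*(\rho_x\lambda_x)$ for a probability density $\rho_x$ on $K_x$ satisfying
\begin{equation}\label{eq:density}
\rho_x(w)=1-\ip{w}{H(x)}+O(\delta^2).
\end{equation}
The barycentre of $\mu_x^{\sigma,\varepsilon}$ satisfies \eqref{eq:barycentre}.
\end{lemma}

\begin{proof}
The exponential map sends the tangent $\varepsilon$-ball onto the geodesic $\varepsilon$-ball, and $P_1$ is an isometry between normal spaces. Hence $\phi_x(K_x)=B_{\sigma,\varepsilon}(x)$. As $D\phi_x=I+O(\delta)$ on the convex set $K_x$, the map is a diffeomorphism between these sets. The representation therefore holds with $\rho_x=J/Z$, where $J:=\det D\phi_x$ and $Z:=\int J\,d\lambda_x$.

In the derivative
$$
Dq_x(w)(\alpha'+\beta')=\II_x(\alpha,\alpha')-S_{\beta'}\alpha-S_\beta\alpha',
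$$
the first two terms exchange the tangent and normal spaces, so only the last contributes to the trace. Thus
$$
J(w)=1+\operatorname{tr}Dq_x(w)+O(\|w\|^2)=1-\ip{w}{H(x)}+O(\|w\|^2).
$$
Odd functions integrate to zero against $\lambda_x$. So $Z=1+O(\delta^2)$, and \eqref{eq:density} follows.

For the barycentre, Taylor's theorem gives
$$
(\phi_x(w)-x)J(w)=w+\big(q_x(w)-\ip{w}{H(x)}w\big)+(\text{homogeneous cubic})+O(\|w\|^4).
$$
The linear and cubic terms are odd. Under $\lambda_x$, the vectors $\alpha$ and $\beta$ are independent and centred, with covariances $\frac{\varepsilon^2}{m+2}I_m$ and $\frac{\sigma^2}{k+2}I_k$. Consequently
$$
\int q_x\,d\lambda_x=\frac{\varepsilon^2}{2(m+2)}H(x),\qquad \int\ip{w}{H(x)}\,w\,d\lambda_x(w)=\frac{\sigma^2}{k+2}H(x).
$$
This shows $Z\,(b(x)-x)=c_{\sigma,\varepsilon}H(x)+O(\delta^4)$. Dividing by $Z=1+O(\delta^2)$ gives \eqref{eq:barycentre}, because $c_{\sigma,\varepsilon}=O(\delta^2)$.
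\end{proof}

\subsection{Wasserstein distance and barycentres}

For compactly supported probability measures on $\R^n$, Kantorovich--Rubinstein duality \cite[Theorem 1.14]{Villani} states that
\begin{equation}\label{eq:duality}
W_1(\mu_0,\mu_1)=\sup\Big\{\int f\,d(\mu_1-\mu_0):\ f\in C^\infty(\R^n),\ \|\nabla f\|\leq1\Big\}.
\end{equation}
The usual supremum is over all 1-Lipschitz functions, and mollification allows us to take them smooth.

In this subsection, $K\subset\R^n$ is a non-empty open convex set of diameter at most $\delta$, and $\lambda$ is its uniform probability measure. The next lemma is classical, and we include its proof. The optimal constant is $1/2$ in place of $2^n$ \cite{AcostaDuran}.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
If $\psi\in C^1(K)$ has bounded gradient, then
$$
\int\Big|\psi-\int\psi\,d\lambda\Big|\,d\lambda\leq 2^n\delta\int\|\nabla\psi\|\,d\lambda .
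$$
\end{lemma}

\begin{proof}
The left side is at most
$$
\iint|\psi(w)-\psi(w')|\,d\lambda(w)\,d\lambda(w')\leq\delta\int_0^1\!\!\iint\|\nabla\psi(tw+(1-t)w')\|\,d\lambda(w)\,d\lambda(w')\,dt .
$$
For $t\geq\frac12$ and fixed $w'$, the map $w\mapsto tw+(1-t)w'$ sends $K$ into $K$ with Jacobian $t^n\geq2^{-n}$. The inner double integral is then at most $2^n\int\|\nabla\psi\|\,d\lambda$. For $t\leq\frac12$, exchange the roles of $w$ and $w'$.
\end{proof}

\begin{proposition}[Comparison with barycentres]\label{prop:comparison}
For $i=0,1$, let $F_i:K\to\R^n$ be a $C^1$ map with operator norm $\|DF_i\|\leq2$, and let $\rho_i\geq\frac12$ be a bounded probability density with respect to $\lambda$. Denote by $b_i$ the barycentre of $\mu_i:=(F_i)_*(\rho_i\lambda)$. Suppose that, for a unit vector $u$, constants $L,\eta>0$ and functions $\ell:K\to\R$, $r:K\to\R^n$,
$$
F_1-F_0=\ell u+r,\qquad \ell\geq L,\qquad \|r\|\leq\eta,\qquad |\rho_1-\rho_0|\leq\eta/\delta .
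$$
Then, with $C:=1+2^{n+2}$,
$$
0\leq W_1(\mu_0,\mu_1)-\ip{b_1-b_0}{u}\leq\frac{C^2\eta^2}{2L}.
$$
\end{proposition}

\begin{proof}
The lower bound is \eqref{eq:duality} with the test function $\ip{\cdot}{u}$. For the upper bound, take any $f$ admissible in \eqref{eq:duality} and put $g:=f-\ip{\cdot}{u}$. We must show that $\int g\,d(\mu_1-\mu_0)\leq C^2\eta^2/(2L)$. Expanding $\|u+\nabla g\|^2\leq1$ gives
\begin{equation}\label{eq:gain}
\ip{\nabla g}{u}\leq-\tfrac12\|\nabla g\|^2 .
\end{equation}
For $s\in[0,1]$, set $F_s:=(1-s)F_0+sF_1$, $\rho_s:=(1-s)\rho_0+s\rho_1$ and $G_s:=\|\nabla g\|\circ F_s$. Then
$$
\frac{d}{ds}\int g(F_s)\,\rho_s\,d\lambda=\int\ip{\nabla g(F_s)}{\ell u+r}\,\rho_s\,d\lambda+\int g(F_s)\,(\rho_1-\rho_0)\,d\lambda .
$$
By \eqref{eq:gain}, the first term on the right is at most $\int(-\frac L2G_s^2+\eta G_s)\rho_s\,d\lambda$. In the second we may subtract from $g\circ F_s$ its $\lambda$-mean, since $\rho_1-\rho_0$ integrates to zero. Lemma \ref{lem:poincare}, together with $\|DF_s\|\leq2$ and $\rho_s\geq\frac12$, then bounds this term by
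$$
2^n\eta\int\|\nabla(g\circ F_s)\|\,d\lambda\leq2^{n+2}\eta\int G_s\,\rho_s\,d\lambda .
$$
Adding the two bounds and maximizing the quadratic polynomial in $G_s$,
$$
\frac{d}{ds}\int g(F_s)\,\rho_s\,d\lambda\leq\int\Big(-\frac L2G_s^2+C\eta G_s\Big)\rho_s\,d\lambda\leq\frac{C^2\eta^2}{2L}.
$$
Integration over $s\in[0,1]$ completes the proof.
\end{proof}

\section{General Riemannian submanifolds}\label{sec:general}

We now parametrize both test measures by $K:=K_{x_0}$, with $\lambda:=\lambda_{x_0}$, and check the hypotheses of Proposition \ref{prop:comparison}. In this section $w=\alpha+\beta$ is split at $x_0$, the transport $P_t$ is taken along $\gamma$, and
$$
q:=q_{x_0},\qquad h:=\II_{x_0}(e_1,e_1),\qquad \alpha_1:=\ip{\alpha}{e_1}.
$$
By \eqref{eq:GW} we have $y-x_0=\delta e_1+\frac{\delta^2}2h+O(\delta^3)$. Since $h\perp e_1$, it follows that
\begin{equation}\label{eq:chord}
\|y-x_0\|=\delta+O(\delta^3),\qquad u=e_1+\tfrac\delta2h+O(\delta^2).
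\end{equation}

\subsection{Reflected coordinates}

Let $\bar w:=w-2\alpha_1e_1$ be the reflection of $w$ in $e_1^\perp$, and define on $K$
$$
F_0(w):=\phi_{x_0}(w),\quad\rho_0(w):=\rho_{x_0}(w),\qquad F_1(w):=\phi_y(P_\delta\bar w),\quad\rho_1(w):=\rho_y(P_\delta\bar w).
$$
The orthogonal map $w\mapsto P_\delta\bar w$ carries $K$ onto $K_y$ and $\lambda$ to $\lambda_y$. By Lemma \ref{lem:measures},
$$
(F_0)_*(\rho_0\lambda)=\mu_{x_0}^{\sigma,\varepsilon},\qquad (F_1)_*(\rho_1\lambda)=\mu_y^{\sigma,\varepsilon}.
$$
For small $\delta$ we also have $\|DF_i\|\leq2$ and $\frac12\leq\rho_i\leq2$, by \eqref{eq:chart} and \eqref{eq:density}.

\begin{lemma}\label{lem:reflection}
Under the assumptions of Theorem \ref{thm:main}, uniformly on $K$,
$$
\rho_1-\rho_0=O(\delta^2),\qquad F_1-F_0=\ell u+O(\delta^3)\quad\text{with }\ell\geq\delta/4 .
$$
\end{lemma}

\begin{proof}
Since $\bar w-w$ is tangent at $x_0$,
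$$
\ip{P_\delta\bar w}{H(y)}=\ip{\bar w}{H(x_0)}+O(\delta^2)=\ip{w}{H(x_0)}+O(\delta^2).
$$
The first claim now follows from \eqref{eq:density}.

For the second, put $Aw:=\II_{x_0}(e_1,\alpha)-S_\beta e_1$. The definition of $q$ gives, for all $w\in\R^n$ and $t\in\R$,
\begin{equation}\label{eq:shift}
q(w+te_1)=q(w)+tAw+\tfrac{t^2}2h .
\end{equation}
For $w\in K$, we have $P_\delta\bar w=\bar w+\delta A\bar w+O(\delta^3)$ by \eqref{eq:GW}. Also $q_y(P_\delta\bar w)=q(\bar w)+O(\delta^3)$, because $t\mapsto q_{\gamma(t)}\circ P_t$ is a smooth family of quadratic maps. Using \eqref{eq:chart} at $y$ and then \eqref{eq:shift},
$$
\begin{aligned}
F_1(w)&=x_0+\delta e_1+\tfrac{\delta^2}2h+\bar w+\delta A\bar w+q(\bar w)+O(\delta^3)\\
&=x_0+(\bar w+\delta e_1)+q(\bar w+\delta e_1)+O(\delta^3).
\end{aligned}
$$
Now $\bar w+\delta e_1=w+\tau e_1$, where $\tau:=\delta-2\alpha_1\in[\frac\delta2,\frac{3\delta}2]$. Subtracting \eqref{eq:chart} at $x_0$ and using \eqref{eq:shift} once more,
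\begin{equation}\label{eq:displacement}
F_1(w)-F_0(w)=\tau\big(e_1+Aw+\tfrac\tau2h\big)+O(\delta^3).
\end{equation}
The assumption $\II_{x_0}(e_1,e_j)=0$ for $j\geq2$ yields
\begin{equation}\label{eq:principal}
Aw=\alpha_1h-\ip{\beta}{h}e_1 .
\end{equation}
As $\alpha_1+\frac\tau2=\frac\delta2$, the bracket in \eqref{eq:displacement} equals
$$
(1-\ip{\beta}{h})e_1+\tfrac\delta2h=(1-\ip{\beta}{h})u+O(\delta^2),
$$
by \eqref{eq:chord}. The claim holds with $\ell:=\tau(1-\ip{\beta}{h})$, which is at least $\delta/4$ for small $\delta$.
\end{proof}

\subsection{Main theorem}

\maintheorem*

\begin{proof}
By Lemma \ref{lem:reflection}, Proposition \ref{prop:comparison} applies with $L=\delta/4$ and $\eta=O(\delta^3)$. This proves \eqref{eq:reduction}. Next, \eqref{eq:barycentre} gives
$$
\ip{b(y)-b(x_0)}{u}=\|y-x_0\|+c_{\sigma,\varepsilon}\ip{H(y)-H(x_0)}{u}+O(\delta^4).
$$
Differentiating $\ip{H(\gamma(t))}{\dot\gamma(t)}=0$ at $t=0$ shows that $\ip{(H\circ\gamma)'(0)}{e_1}=-\ip{h}{H(x_0)}$. Hence, by \eqref{eq:chord},
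$$
\ip{H(y)-H(x_0)}{u}=-\|y-x_0\|\,\ip{h}{H(x_0)}+O(\delta^2).
$$
Since $c_{\sigma,\varepsilon}=O(\delta^2)$, we obtain
\begin{equation}\label{eq:final}
\ip{b(y)-b(x_0)}{u}=\|y-x_0\|\big(1-c_{\sigma,\varepsilon}\ip{h}{H(x_0)}\big)+O(\delta^4).
\end{equation}
Together with \eqref{eq:reduction}, this is the assertion.
\end{proof}

\begin{remark}\label{rmk:lower}
The assumption on $\II_{x_0}$ was used only in \eqref{eq:principal}. Both \eqref{eq:final} and the inequality $W_1(\mu_{x_0}^{\sigma,\varepsilon},\mu_y^{\sigma,\varepsilon})\geq\ip{b(y)-b(x_0)}{u}$ hold without it. The expansion in Theorem \ref{thm:main} is therefore a lower bound for every submanifold and every direction $e_1$. We do not determine the exact third order term in that generality.
\end{remark}

\section{Applications}\label{sec:applications}

The coarse extrinsic curvature of \cite{ALP} is
$$
\kappa_{\sigma,\varepsilon}(x_0,y):=1-\frac{W_1(\mu_{x_0}^{\sigma,\varepsilon},\mu_y^{\sigma,\varepsilon})}{\|y-x_0\|}.
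$$
Summing it over an orthonormal basis of directions isolates the mean curvature. The case of equality below is due to \cite{ALP}. The inequality requires no assumption on the second fundamental form.

\begin{corollary}
Let $(e_j)_{j=1}^m$ be any orthonormal basis of $T_{x_0}M$ and $y_j:=\exp_{M,x_0}(\delta e_j)$. For small $\delta$ and $\sigma\vee\varepsilon\leq\delta/4$,
$$
\sum_{j=1}^m\kappa_{\sigma,\varepsilon}(x_0,y_j)\leq\left(\frac{\varepsilon^2}{2(m+2)}-\frac{\sigma^2}{k+2}\right)\|H(x_0)\|^2+O(\delta^3).
$$
If $\II_{x_0}(e_i,e_j)=0$ for all $i\neq j$, the two sides agree up to $O(\delta^3)$.
\end{corollary}

\begin{proof}
By Remark \ref{rmk:lower} and \eqref{eq:chord},
$$
\kappa_{\sigma,\varepsilon}(x_0,y_j)\leq c_{\sigma,\varepsilon}\ip{\II_{x_0}(e_j,e_j)}{H(x_0)}+O(\delta^3).
$$
In the diagonal case Theorem \ref{thm:main} gives equality. It remains to sum over $j$.
\end{proof}

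\end{document}
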